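\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\conj}{conj}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Conformally flat manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete locally conformally flat manifold with nonnegative scalar curvature either has conjugate points or is flat. When the scalar curvature is at least $n(n-1)$, we show that the conjugate radius is less than $\sqrt{2}\,\pi$.
\end{abstract}

\maketitle

\section{Introduction}

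A Riemannian manifold $(M,g)$ is \emph{locally conformally flat} if each point has a neighborhood conformal to an open subset of Euclidean space. Complete examples with nonnegative scalar curvature include the cylinder $S^{n-1}\times\RR$, the spatial Schwarzschild metric, and the products $S^m\times\mathbb{H}^k$ with $m\geq k$. For $n\geq 3$ and $m\geq 2$ these all have conjugate points. We will prove that every nonflat example does.

\begin{theorem}
\label{thm:flat}
Let $(M,g)$ be a complete locally conformally flat manifold of dimension $n\geq 3$ with nonnegative scalar curvature. If $(M,g)$ has no conjugate points, then it is flat.
\end{theorem}

For closed manifolds the conclusion holds without conformal flatness. Indeed, by the theorems of Hopf~\cite{hopf48} and Green~\cite{green58}, a closed nonflat manifold without conjugate points has negative total scalar curvature. Guimar\~{a}es~\cite{guimaraes92} extended this to complete manifolds for which the positive or the negative part of the Ricci curvature is integrable over the unit tangent bundle. Guillarmou, Mazzucchelli, and Tzou~\cite{GMT19} proved flatness for asymptotically Euclidean metrics without conjugate points. Theorem~\ref{thm:flat} assumes nothing about decay, integrability, or volume growth. It is a consequence of a pointwise statement:

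\begin{theorem}
\label{thm:point}
Let $(M,g)$ be a complete locally conformally flat manifold of dimension $n\geq 3$ with nonnegative scalar curvature. If the curvature tensor is nonzero at $p\in M$, then some geodesic through $p$ contains a pair of conjugate points.
\end{theorem}

There is a parallel question for positive lower bounds. Green~\cite{green63} showed that a closed manifold with $\scal\geq n(n-1)$ has conjugate radius $\conj(M)\leq\pi$. For complete noncompact manifolds, a conjecture of Gromov predicts the bound $\pi\sqrt{(n-2)/n}$, which is attained by a round cylinder. Li~\cite{li26} has proved this when $\Ric\geq 0$. With no condition on the Ricci curvature, Ge and Zhang~\cite{GZ26} obtained the bound $\pi(1-\lambda_0/n)^{-1/2}$, provided that the bottom of the spectrum satisfies $\lambda_0<n$. This proviso can fail for locally conformally flat manifolds, for instance for $S^4\times\mathbb{H}^3$ rescaled to have scalar curvature $n(n-1)$. Our argument gives a bound that does not involve $\lambda_0$.

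\begin{theorem}
\label{thm:radius}
Let $(M,g)$ be a complete locally conformally flat manifold of dimension $n\geq 3$ with $\scal\geq n(n-1)$. Then
\begin{align*}
\conj(M)\leq\pi\sqrt{2(n-1)/n}.
\end{align*}
\end{theorem}

These results leave two things unresolved. We do not know whether Theorem~\ref{thm:flat} holds in all dimensions without conformal flatness, and the constant in Theorem~\ref{thm:radius} is not the conjectured one.

The arguments of Green and of Ge and Zhang average the index form over the Liouville measure. On a noncompact manifold this requires a cutoff, and the resulting error need not be small. We use a single geodesic instead. By the theory of Schoen and Yau~\cite{SY88}, the universal cover is a domain in $S^n$ whose complement has dimension at most $(n-2)/2$. A compact set of this dimension embeds in $\RR^{n-1}$. The Borsuk--Ulam theorem then produces geodesic segments through $p$ whose two endpoints approach the same point of the complement. Stereographic projection from that point supplies test fields for which the cutoff error tends to zero. A related use of M\"{o}bius transformations along a geodesic appears in the univalence criterion of Osgood and Stowe~\cite{OS90}.

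\section{Preliminaries}

All manifolds are connected and all metrics are smooth. Geodesics have unit speed and are defined on $\RR$, and $\gamma_v$ is the geodesic with initial velocity $v$. A prime denotes differentiation along a geodesic.

\subsection{The index form:} It is convenient to treat finite and infinite conjugate radius together.

\begin{definition}
Let $a\geq 0$. A geodesic $\gamma$ is \emph{$a$-stable} if
\begin{align}
\label{eq:stable}
\int_{\RR}\Ric(\gamma',\gamma')\chi^2\,dt\leq\int_{\RR}\Big((n-1)(\chi')^2+a\chi^2\Big)\,dt
\end{align}
for every compactly supported Lipschitz function $\chi:\RR\rightarrow\RR$.
\end{definition}

The test fields in the next lemma are those of~\cite{green63} and~\cite{GZ26}.

\begin{lemma}
\label{lem:stable}
A geodesic without conjugate points is $0$-stable. If $0<\ell<\conj(M)$, then every geodesic is $a$-stable for $a=(n-1)\pi^2/\ell^2$.
\end{lemma}

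\begin{proof}
Let $E_1,\dots,E_{n-1}$ be a parallel orthonormal frame normal to $\gamma$. Suppose that $\chi$ is supported in a segment without conjugate points. Then the index form is nonnegative on each field $\chi E_i$, and summing over $i$ gives~\eqref{eq:stable} with $a=0$. This proves the first claim.

For the second, let $w(t)=\sqrt{2/\ell}\,\sin(\pi t/\ell)$ on $[0,\ell]$ and $w=0$ elsewhere. For any $\chi$ and any $\tau\in\RR$, inequality~\eqref{eq:stable} with $a=0$ holds for the function $t\mapsto\chi(t)w(t-\tau)$. Integrate over $\tau$ and use
\begin{align*}
\int w^2=1,\qquad\int ww'=0,\qquad\int(w')^2=\pi^2/\ell^2. &\qedhere
\end{align*}
\end{proof}

We also need a classical consequence of the Riccati equation. Let $R(t)$ be the Jacobi operator $R(\cdot,\gamma'(t))\gamma'(t)$ on $\gamma'(t)^{\bot}$.

\begin{lemma}
\label{lem:riccati}
If $\gamma$ has no conjugate points and $\Ric(\gamma',\gamma')\equiv 0$, then $R(t)\equiv 0$.
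\end{lemma}

\begin{proof}
By Green's construction~\cite{green58}, the equation $U'+U^2+R=0$ has a symmetric solution defined on all of $\RR$. Its trace $h$ satisfies
\begin{align*}
h'=-\tr U^2\leq-h^2/(n-1).
\end{align*}
If $h$ were nonzero somewhere, it would blow up in finite forward or backward time. So $h\equiv 0$. Then $\tr U^2\equiv 0$, hence $U\equiv 0$ and $R\equiv 0$.
\end{proof}

\subsection{Conformally flat metrics:} Define the function $J$ and the \emph{Schouten tensor} $P$ by
\begin{align*}
J=\frac{\scal}{2(n-1)},\qquad\Ric=(n-2)P+Jg,
\end{align*}
so that $\tr P=J$. When $g$ is locally conformally flat, the plane spanned by orthonormal vectors $v,w$ has sectional curvature
\begin{align}
\label{eq:sectional}
K(v,w)=P(v,v)+P(w,w).
\end{align}
In particular the curvature tensor vanishes wherever $P$ does.

Suppose that $g=e^{2\varphi}g_0$, where $g_0$ has constant curvature $c$. We only use $c=0$ and $c=1$. The conformal transformation law for the Schouten tensor reads
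\begin{align}
\label{eq:schouten}
P=\frac{c}{2}e^{-2\varphi}g-\nabla^2\varphi-d\varphi\otimes d\varphi+\frac12\abs{\nabla\varphi}^2g,
\end{align}
where the connection and the norm are those of $g$. Along a geodesic $\gamma$ of $g$, write $\varphi$ for $\varphi\circ\gamma$, and let $\kappa$ be the length of the component of $\nabla\varphi$ normal to $\gamma'$. Since $\abs{\nabla\varphi}^2=(\varphi')^2+\kappa^2$, we obtain
\begin{align}
\label{eq:ricci}
\Ric(\gamma',\gamma')=-(n-2)\Big(\varphi''+\frac12(\varphi')^2\Big)+\frac{n-2}{2}\big(\kappa^2+ce^{-2\varphi}\big)+J.
\end{align}

\section{Reduction to a domain in the sphere}

By a theorem of Kuiper~\cite{kuiper49}, a simply connected locally conformally flat manifold admits a conformal immersion into $S^n$. The following Liouville theorem was proved by Schoen and Yau~\cite{SY88} under additional hypotheses. These were removed by the work of Lesourd, Unger, and Yau~\cite{LUY20} and of Chodosh and Li~\cite{CL24}.

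\begin{theorem}\cite{SY88,LUY20,CL24}
\label{thm:liouville}
Let $(X,g)$ be a complete manifold of dimension $n\geq 3$ with nonnegative scalar curvature, and let $\Phi:X\rightarrow S^n$ be a conformal immersion. Then $\Phi$ is injective and the boundary of $\Phi(X)$ has zero Newtonian capacity.
\end{theorem}

In this section and the next, $(M,g)$ is a complete locally conformally flat manifold with $n\geq 3$, $\scal\geq 0$, and noncompact universal cover. Using Theorem~\ref{thm:liouville}, we identify the universal cover with a domain $\Omega\subset S^n$ carrying a complete conformal metric, again denoted by $g$. Let $\Lambda=S^n\setminus\Omega$, which is compact and nonempty. A compact set of zero capacity has measure zero and does not disconnect the sphere. Thus $\Lambda=\partial\Omega$.

The next estimate also goes back to~\cite{SY88}. We give a proof to make clear that no curvature bounds are needed.

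\begin{lemma}
\label{lem:dimension}
The Hausdorff dimension of $\Lambda$ is at most $(n-2)/2$.
\end{lemma}

\begin{proof}
Project stereographically from a point of $\Omega$, so that $\Lambda$ is a compact subset of $\RR^n$. Put $q=2/(n-2)$ and write $g=u^{2q}\abs{dx}^2$. As $\scal\geq 0$, the positive function $u$ is superharmonic on $\RR^n\setminus\Lambda$. Since $\Lambda$ has zero capacity, $u$ extends to a superharmonic function on $\RR^n$. The Riesz decomposition then gives
\begin{align*}
u(x)=b+\int\abs{x-y}^{2-n}\,d\mu(y)
\end{align*}
for a constant $b\geq 0$ and a Radon measure $\mu$ (see~\cite[Chapters 4 and 5]{AG01}).

Fix $s$ with $(n-2)/2<s<n-2$. Suppose that some $\xi\in\Lambda$ satisfies $\mu(B(\xi,r))=O(r^s)$ as $r\rightarrow 0$, where the balls are Euclidean. The mean value of $u$ over $\partial B(\xi,r)$ is
\begin{align*}
b+(n-2)\int_r^\infty\mu(B(\xi,t))\,t^{1-n}\,dt=O(r^{s+2-n}).
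\end{align*}
Because $q<n/(n-2)$, the weak Harnack inequality~\cite[Theorem 8.18]{GT01}, applied to the truncations $\min(u,N)$, yields
\begin{align*}
r^{-n}\int_{B(\xi,r)}u^q\,dx=O\big(r^{q(s+2-n)}\big)=O(r^{qs-2}).
\end{align*}
Summing over dyadic annuli and using $qs>1$, we find
\begin{align*}
\int_{B(\xi,1)}u^q\abs{x-\xi}^{1-n}\,dx\leq C\sum_{j\geq 0}2^{-j(qs-1)}<\infty.
\end{align*}
Hence $u^q$ is integrable along almost every unit segment issuing from $\xi$. Almost every such segment also meets $\Omega$, since $\Lambda$ has measure zero. A segment with both properties contains a curve in $\Omega$ of finite $g$-length that tends to $\Lambda$. This contradicts completeness.

So $\limsup_{r\rightarrow 0}r^{-s}\mu(B(\xi,r))=\infty$ at every $\xi\in\Lambda$. By the density theorem~\cite[Theorem 6.9]{mattila95}, $\Lambda$ has zero $s$-dimensional Hausdorff measure.
\end{proof}

\begin{definition}
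A point $p\in\Omega$ is \emph{escaping} if for each compact set $C\subset\Omega$ there exists $T_0$ such that $\gamma_v(T)\notin C$ for all $T\geq T_0$ and all unit vectors $v$ at $p$.
\end{definition}

\begin{lemma}
\label{lem:ends}
If $p$ is escaping, then there exist $\xi\in\Lambda$, unit vectors $v_j\rightarrow v$ at $p$, and times $T_j\rightarrow\infty$ such that both $\gamma_{v_j}(T_j)$ and $\gamma_{v_j}(-T_j)$ converge to $\xi$ in $S^n$.
\end{lemma}

\begin{proof}
We use two facts from dimension theory~\cite[Chapters V and VII]{HW41}. The covering dimension $k$ of a compact metric space is at most its Hausdorff dimension, and such a space embeds in $\RR^{2k+1}$. For $\Lambda$, Lemma~\ref{lem:dimension} gives $2k+1\leq n-1$. By the Tietze extension theorem, there is therefore a continuous map $F:S^n\rightarrow\RR^{n-1}$ that is injective on $\Lambda$.

For each $T>0$, the map $v\mapsto F(\gamma_v(T))$ takes the $(n-1)$-sphere of unit vectors at $p$ continuously into $\RR^{n-1}$. By the Borsuk--Ulam theorem there is a unit vector $v_T$ with
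\begin{align*}
F(\gamma_{v_T}(T))=F(\gamma_{v_T}(-T)).
\end{align*}
Choose $T_j\rightarrow\infty$ so that the vectors $v_j=v_{T_j}$ converge and $\gamma_{v_j}(\pm T_j)\rightarrow\xi_\pm$ in $S^n$. Since $p$ is escaping, $\xi_+$ and $\xi_-$ belong to $\Lambda$. They have the same image under $F$, so they are equal.
\end{proof}

\section{A useful inequality}

We now rewrite the stability inequality in terms of a conformal factor. When $J\geq a$, every term on the left hand side of~\eqref{eq:main} is nonnegative.

\begin{lemma}
\label{lem:inequality}
Suppose that $g=e^{2\varphi}g_0$ on $\Omega$, where $g_0$ has constant curvature $c\in\{0,1\}$, and that $\gamma$ is an $a$-stable geodesic. Then for every compactly supported Lipschitz function $\eta$,
\begin{equation}
\label{eq:main}
\begin{split}
\int_{\RR}\bigg[(n-3)\Big(\eta'+\frac12\varphi'\eta\Big)^2+\Big(\frac{n-2}{2}\big(\kappa^2+ce^{-2\varphi}\big)+J-a\Big)\eta^2\bigg]e^{\varphi}\,dt\\
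\leq 2(n-2)\int_{\RR}(\eta')^2e^{\varphi}\,dt.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=e^{\varphi/2}\eta$, so that $\chi'=e^{\varphi/2}(\eta'+\frac12\varphi'\eta)$. Integration by parts gives
\begin{align*}
-\int\Big(\varphi''+\frac12(\varphi')^2\Big)\chi^2
&=\int\Big(\frac12(\varphi')^2\eta^2+2\varphi'\eta\eta'\Big)e^{\varphi}\\
&=2\int(\chi')^2-2\int(\eta')^2e^{\varphi}.
\end{align*}
Substituting~\eqref{eq:ricci} into~\eqref{eq:stable} and using this identity, we obtain
\begin{align*}
\big(2(n-2)-(n-1)\big)\int(\chi')^2+\int\Big(\frac{n-2}{2}\big(\kappa^2+ce^{-2\varphi}\big)+J-a\Big)\chi^2\leq 2(n-2)\int(\eta')^2e^{\varphi},
\end{align*}
which is~\eqref{eq:main}.
\end{proof}

We apply Lemma~\ref{lem:inequality} first with a flat metric $g_0$, and then with the round one.

\begin{lemma}
\label{lem:limit}
Suppose that $J\geq a$ on $\Omega$ and that every geodesic through $p$ is $a$-stable. Let $\xi$, $v_j\rightarrow v$, and $T_j$ satisfy the conclusion of Lemma~\ref{lem:ends}. Project stereographically from $\xi$, so that $\Omega\subset\RR^n$ and $g=e^{2\varphi}\abs{dx}^2$. Then along the whole of $\gamma_v$,
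\begin{align*}
J=a,\qquad\kappa=0,\qquad(n-3)\varphi'=0.
\end{align*}
\end{lemma}

\begin{proof}
The signed Euclidean arclength along $\gamma_{v_j}$ is
\begin{align*}
s_j(t)=\int_0^te^{-\varphi(\gamma_{v_j}(\tau))}\,d\tau.
\end{align*}
Both points $\gamma_{v_j}(\pm T_j)$ tend to infinity in $\RR^n$, so $L_j=\min\{s_j(T_j),-s_j(-T_j)\}$ tends to infinity. The function
\begin{align*}
\eta_j=\max\{0,\,1-\abs{s_j}/L_j\}
\end{align*}
is supported in $[-T_j,T_j]$, and along $\gamma_{v_j}$ we have
\begin{align*}
\int(\eta_j')^2e^{\varphi}\,dt=\frac{1}{L_j^2}\int_{\{\abs{s_j}<L_j\}}e^{-\varphi}\,dt=\frac{2}{L_j}.
\end{align*}

Apply~\eqref{eq:main} to $\gamma_{v_j}$ and $\eta_j$ with $c=0$. The right hand side tends to zero. The integrand on the left is nonnegative, so we may restrict that integral to a fixed compact interval $I$. On $I$ the geodesics $\gamma_{v_j}$ converge smoothly to $\gamma_v$, while $\eta_j\rightarrow 1$ and $\eta_j'\rightarrow 0$ in $L^\infty$. Therefore, along $\gamma_v$,
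\begin{align*}
\int_I\Big(\frac{n-3}{4}(\varphi')^2+\frac{n-2}{2}\kappa^2+(J-a)\Big)e^{\varphi}\,dt=0.
\end{align*}
The three terms are continuous and nonnegative, and $I$ is arbitrary, so all three vanish identically.
\end{proof}

\begin{lemma}
\label{lem:escape}
Suppose that $J\geq a+\epsilon$ on $\Omega$ for some $\epsilon>0$ and that every geodesic through $p$ is $a$-stable. Then $p$ is escaping.
\end{lemma}

\begin{proof}
Write $g=e^{2\varphi}g_0$, where $g_0$ is the round metric. Let $C\subset\Omega$ be compact, and let $C'$ be the closed $1$-neighborhood of $C\cup\{p\}$ in the metric $g$. This set is compact by completeness.

Suppose that $\gamma_v(T)\in C$ for a unit vector $v$ at $p$ and some $T>0$. Let $\eta$ be equal to $1$ on $[0,T]$, equal to $0$ outside $[-1,T+1]$, and affine on the two remaining intervals. Since
\begin{align*}
\frac{n-2}{2}e^{-\varphi}+\epsilon e^{\varphi}\geq\sqrt{2(n-2)\epsilon},
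\end{align*}
inequality~\eqref{eq:main} with $c=1$ gives
\begin{align*}
T\sqrt{2(n-2)\epsilon}\leq 4(n-2)\max_{C'}e^{\varphi}.
\end{align*}
This bounds $T$ independently of $v$.
\end{proof}

\section{Proof of the main theorems}

We begin with Theorem~\ref{thm:point}. Assume that no geodesic through $p$ contains a pair of conjugate points, and lift $p$ to the universal cover. There $\exp_p$ is nonsingular, hence a covering map, hence a diffeomorphism. So the universal cover is noncompact and can be identified with $\Omega$, and $p$ is escaping. By Lemma~\ref{lem:stable}, every geodesic through $p$ is $0$-stable. In view of~\eqref{eq:sectional}, it suffices to show that $P$ vanishes at $p$.

Suppose first that $n\geq 4$. Lemma~\ref{lem:ends} and Lemma~\ref{lem:limit} provide a representation $g=e^{2\varphi}\abs{dx}^2$ and a geodesic $\gamma=\gamma_v$ through $p$ along which $J=0$ and $\nabla\varphi=0$. Differentiating the second identity along $\gamma$ gives $\nabla^2\varphi(\gamma',\cdot)=0$. Then~\eqref{eq:schouten} shows that
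\begin{align*}
P(\gamma',\cdot)=0.
\end{align*}
In particular $\Ric(\gamma',\gamma')\equiv 0$, and Lemma~\ref{lem:riccati} implies that $K(v,w)=0$ for every unit vector $w\bot v$. By~\eqref{eq:sectional}, $P(w,w)=0$ for all such $w$. Together with $P(v,\cdot)=0$, this gives $P=0$ at $p$.

Now suppose that $n=3$. As $\Omega$ is dense in $S^3$, we have
\begin{align*}
\Lambda=\bigcap_{T>0}\overline{\exp_p\{w:\abs{w}\geq T\}},
\end{align*}
with closures taken in $S^3$. This is a nested intersection of compact connected sets, so $\Lambda$ is connected. Its Hausdorff dimension is less than one by Lemma~\ref{lem:dimension}, so it is a single point $\xi$. Hence Lemma~\ref{lem:limit} applies to every unit vector $v$ at $p$, with $v_j=v$ and with the same function $\varphi$. We conclude that $J(p)=0$ and that $\nabla\varphi$ is tangent to every geodesic through $p$. It follows that $\nabla\varphi(p)=0$ and that every unit vector at $p$ is an eigenvector of $\nabla^2\varphi$. By~\eqref{eq:schouten}, $P$ is a multiple of $g$ at $p$. Its trace is $J(p)=0$, so again $P=0$ at $p$.

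This proves Theorem~\ref{thm:point}. Applying it at every point gives Theorem~\ref{thm:flat}.

Finally we prove Theorem~\ref{thm:radius}. If the universal cover is compact, then $\conj(M)\leq\pi$ by Green's theorem~\cite{green63}. Otherwise identify it with $\Omega$, and suppose that there is a number $\ell$ with
\begin{align*}
\pi\sqrt{2(n-1)/n}<\ell<\conj(M).
\end{align*}
By Lemma~\ref{lem:stable}, every geodesic is $a$-stable for $a=(n-1)\pi^2/\ell^2$, and $a<n/2\leq J$. Lemma~\ref{lem:escape} shows that every point of $\Omega$ is escaping. Lemma~\ref{lem:ends} and Lemma~\ref{lem:limit} then produce a geodesic along which $J=a$. This contradicts $J\geq n/2>a$, and Theorem~\ref{thm:radius} follows.

\end{document}
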